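# A short proof of strong factorization of smooth vectors, for every connected Lie group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaves, Debrouwere, Hernández Alvarado, Vindas and Zamora proved a strong factorization theorem for bounded sets of smooth vectors in Fréchet representations of exponential type of exponential solvable Lie groups. We give a short elementary proof, in which the kernel is a limit of products of exponentials of ordinary mollifiers. The proof uses no Fourier analysis, complex analysis or structure theory. It applies to every connected Lie group, and so also proves the conjecture of those authors.

## 1. Introduction

Let $G$ be a connected real Lie group of dimension $d$, with Lie algebra $\mathfrak g$ and left Haar measure $dg$. Fix a left-invariant Riemannian metric, and let $|g|$ be the distance from $g$ to the identity. Closed balls are compact, and
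$$|gh|\le |g|+|h|,\qquad |g^{-1}|=|g|,\qquad |\exp X|\le |X|\quad (X\in\mathfrak g).$$
Let $\mathcal K(G)$ be the space of $f\in C^\infty(G)$ for which all the seminorms
$$\sup_{g\in G}e^{\lambda|g|}\,|Df(g)|$$
are finite, where $\lambda\ge0$ and $D$ is a left-invariant or right-invariant differential operator.

A continuous representation $\pi$ of $G$ on a Fréchet space $E$ is of *exponential type* if, for each $v\in E$ and each continuous seminorm $q$, there is $\lambda>0$ with $\sup_g e^{-\lambda|g|}q(\pi(g)v)<\infty$. The smooth vectors form a Fréchet space $E^\infty$, with seminorms $q(\pi(X_1)\cdots\pi(X_r)v)$ for $r\geq 0$ and $X_i\in\mathfrak g$. The restriction of $\pi$ to $E^\infty$ is again a continuous representation. We write $\Pi(\chi)v=\int_G\chi(g)\pi(g)v\,dg$.

**Theorem.** *Let $\pi$ be a representation of exponential type of a connected Lie group $G$ on a Fréchet space $E$. For every bounded set $B\subset E^\infty$ there are $\chi\in\mathcal K(G)$ and a bounded set $B'\subset E^\infty$ such that*
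$$B=\Pi(\chi)(B').$$
*In particular, $E^\infty=\Pi(\mathcal K(G))E^\infty$. One can take $\chi\ge0$ with $\int_G\chi\,dg=1$.*

### Previous results

Dixmier and Malliavin [3] proved that every smooth vector of a Fréchet representation is a finite sum of vectors $\Pi(f)v$ with $f\in C_c^\infty(G)$ and $v\in E^\infty$. Hegde [5] gives a more recent treatment of that theorem. Dixmier and Malliavin also obtained factorization with a single term in two settings: groups whose Lie algebra has a basis of toroidal elements [3, §4], and unitary representations of simply connected nilpotent groups, with a Schwartz kernel [3, Théorème 7.4].

Chaves, Debrouwere, Hernández Alvarado, Vindas and Zamora [1, Theorem 1.2] proved the factorization $B=\Pi(\chi)(B')$ above for exponential solvable groups. They conjectured it for all connected Lie groups [1, Conjecture 1.3]. To my knowledge theirs is the only previous proof of their theorem, and the conjecture was open.

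Their proof has two parts. The case $G=\mathbb R$ uses the Fourier–Laplace theory of vector-valued Silva ultrahyperfunctions, a construction of weight functions, and an earlier existence theorem for entire functions with prescribed upper and lower bounds on strips. The general case is reduced to $\mathbb R$ by choosing coexponential and Malcev bases, and computing the invariant vector fields and the Haar measure in the resulting global coordinates.

### What is new

The proof below needs neither part. It works directly on $G$ and consists, after routine preparation, of two short estimates (Lemmas 2 and 3). Apart from basic calculus on Lie groups and Fréchet spaces, it uses only the theorems of Baire and Arzelà–Ascoli. It proves [1, Theorem 1.2] in full, proves [1, Conjecture 1.3], and gives a nonnegative kernel.

Here is the idea. Let $\phi_j$ be a mollifier at scale $2^{-j}$, let $\delta$ be the unit mass at the identity, and form the invertible probability measures
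$$\mu_n=e^{t_1(\phi_1-\delta)}*\cdots*e^{t_n(\phi_n-\delta)}.$$
Trivially $v=\mu_n(\mu_n^{-1}v)$. If $t_j\to\infty$ slowly enough, then $\mu_n^{-1}v$ converges uniformly for $v\in B$. However slowly $t_j$ tends to infinity, a subsequence of $\mu_n$ converges to a function in $\mathcal K(G)$.

Passing to the limit in such a trivial factorization is Cohen's method [2], and the use of exponentials in it is due to Sinclair [7]. For factorization in algebras of smooth functions on $\mathbb R^d$, which lack a bounded approximate identity, see Petzeltová and Vrbová [6] and Voigt [8]. Lemma 3 is akin to the Hartman–Wintner smoothness criterion for infinitely divisible laws [4]. No result from these works, or from [1] or [3], is used below.

## 2. Preparation

Write $V=E^\infty$, and fix an orthonormal basis $Z_1,\dots,Z_d$ of $\mathfrak g$.

### The adjoint action

Let $c=\max_{|X|\le1}\|\operatorname{ad}X\|$. Along a unit-speed path $g(t)$ we have $\frac{d}{dt}\operatorname{Ad}g(t)=\operatorname{Ad}g(t)\operatorname{ad}X(t)$ with $|X(t)|=1$. Grönwall's inequality therefore gives
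$$\|\operatorname{Ad}g\|\le e^{c|g|}. \tag{1}$$
Let $L_X$ and $R_X$ be the left- and right-invariant vector fields with value $X$ at the identity. For each fixed $g$, the identity $g\exp X=\exp(\operatorname{Ad}(g)X)\,g$ yields
$$\begin{aligned}
\pi(X_1)\cdots\pi(X_r)\pi(g)v&=\pi(g)\,\pi(\operatorname{Ad}(g^{-1})X_1)\cdots\pi(\operatorname{Ad}(g^{-1})X_r)v,\\
(L_{X_1}\cdots L_{X_r}f)(g)&=(R_{\operatorname{Ad}(g)X_r}\cdots R_{\operatorname{Ad}(g)X_1}f)(g).
\end{aligned}$$
Expand the right-hand sides in the basis $(Z_i)$. By (1) the coefficients are $O(e^{rc|g|})$. This has two consequences.

* **(A)** The representation on $V$ is of exponential type.
* **(B)** To prove that a set of smooth functions is a bounded subset of $\mathcal K(G)$, it suffices to bound the seminorms with $D$ right-invariant.

### Seminorms

**Lemma 1.** *The topology of $V$ is given by seminorms $p_0\le p_1\le\cdots$ such that, for some numbers $\lambda_k\ge0$,*
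$$p_k(\pi(g)v)\le e^{\lambda_k|g|}p_k(v)\quad(g\in G),\qquad p_k(\pi(\exp X)v-v)\le|X|\,p_{k+1}(v)\quad(|X|\le1).$$

*Proof.* Let $q$ be a continuous seminorm on $V$. By (A), the closed absolutely convex sets
$$\{v:\ q(\pi(g)v)\le Ne^{N|g|}\text{ for all }g\},\qquad N=1,2,\dots,$$
cover $V$. By Baire's theorem, one of them is a neighbourhood of $0$. For this $N$, the seminorm $\tilde q(v)=\sup_h e^{-N|h|}q(\pi(h)v)$ is finite and continuous, and $\tilde q\ge q$. Since $|hg|\le|h|+|g|$, it satisfies $\tilde q(\pi(g)v)\le e^{N|g|}\tilde q(v)$.

Let $q_0,q_1,\dots$ define the topology of $V$. Put $p_0=\tilde q_0$. Given $p_k$ and its exponent $\lambda_k$, put $p_{k+1}=\tilde q$, where
$$q(v)=q_{k+1}(v)+p_k(v)+e^{\lambda_k}\sum_{i=1}^d p_k(\pi(Z_i)v).$$
The first inequality holds by construction. The second follows from
$$\pi(\exp X)v-v=\int_0^1\pi(\exp tX)\pi(X)v\,dt.\qquad\square$$

### Measures

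Let $\mathcal M$ be the space of real Borel measures $\mu$ on $G$ such that
$$\|\mu\|_\lambda=\int_G e^{\lambda|g|}\,d|\mu|(g)<\infty\qquad\text{for all }\lambda\ge0.$$
We identify a function $f$ with the measure $f\,dg$. The space $\mathcal M$ is complete for this family of norms. It is an algebra under convolution with unit $\delta$, and $\|\mu*\nu\|_\lambda\le\|\mu\|_\lambda\|\nu\|_\lambda$. In particular, the exponential series converges in $\mathcal M$.

By Lemma 1, the integral $\mu v=\int_G\pi(g)v\,d\mu(g)$ converges in $V$, and
$$(\mu*\nu)v=\mu(\nu v),\qquad p_k(\mu v)\le\|\mu\|_{\lambda_k}\,p_k(v). \tag{2}$$

### Mollifiers

Let $U\subset\mathfrak g$ be an open ball about $0$, of radius at most $1$, on which $\exp$ is a diffeomorphism onto an open set. Fix a nonzero function $\psi\in C_c^\infty(U)$ with $\psi\geq 0$. For $j\ge1$ put
$$\phi_j(\exp X)=\kappa_j\,\psi(2^jX)\quad(X\in U),\qquad \phi_j=0\ \text{ outside }\exp U,$$
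where $\kappa_j$ is chosen so that $\int\phi_j\,dg=1$.

Haar measure has a smooth positive density in this chart, so $\kappa_j=O(2^{jd})$. By the chain rule, each right-invariant differential operator $R$ of order $r$ satisfies
$$\sup_G|R\phi_j|\le C_R\,2^{j(d+r)}. \tag{3}$$
Since $\phi_j$ is a probability density supported in $\{\exp X:|X|\le2^{-j}\}$, Lemma 1 gives
$$p_k(v-\phi_jv)\le2^{-j}p_{k+1}(v). \tag{4}$$
For the same reason, $\|\phi_j\|_\lambda\le e^{\lambda2^{-j}}\le1+2^{-j}e^\lambda$, where the last step is by convexity.

For $t\in\mathbb R$ define
$$a_j(t)=e^{t(\phi_j-\delta)}=e^{-t}\sum_{l\ge0}\frac{t^l}{l!}\,\phi_j^{*l}\in\mathcal M.$$
Then $a_j(t)*a_j(-t)=\delta$. For $t\ge0$, the measure $a_j(t)$ is a probability measure, and the series gives
$$\|a_j(t)\|_\lambda\le\exp(t2^{-j}e^\lambda),\qquad \|a_j(-t)\|_\lambda\le\exp(2t+t2^{-j}e^\lambda). \tag{5}$$

## 3. The two estimates

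Fix a bounded set $B\subset V$. Given numbers $t_1,t_2,\ldots\ge0$ and $v\in B$, put
$$\mu_n=a_1(t_1)*\cdots*a_n(t_n),\qquad v_0=v,\qquad v_n=a_n(-t_n)v_{n-1}.$$
Both $\mu_n$ and $v_n$ involve only $t_1,\dots,t_n$, and
$$v=\mu_nv_n\qquad\text{for all }n. \tag{6}$$

**Lemma 2.** *For all integers $k,m\ge0$ there is a constant $C(k,m)$ such that*
$$p_k(v_n-v_{n-1})\le C(k,m)\,2^{-n/2}$$
*whenever $v\in B$, $n\ge1$ and $t_1,\dots,t_n\in[0,m]$.*

*Proof.* Fix $m$. All implied constants below are independent of $n$, of $v\in B$ and of the $t_j\in[0,m]$. They may depend on $k$. For $s>0$ consider the statement
$$H(s):\qquad p_k(v_n)=O(2^{sn})\quad\text{for every }k.$$
By (2) and (5),
$$p_k(v_n)\le\exp(2mn+me^{\lambda_k})\,p_k(v).$$
The rate of growth in $n$ does not depend on $k$. As $e^2<2^3$, the statement $H(3m+\frac12)$ holds.

Next, differentiating the exponential gives
$$v_n-v_{n-1}=\int_0^{t_n}a_n(-t)\,(v_{n-1}-\phi_nv_{n-1})\,dt.$$
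Hence, by (2), (4) and (5),
$$p_k(v_n-v_{n-1})\le m\exp(2m+me^{\lambda_k})\;2^{-n}\,p_{k+1}(v_{n-1}).$$
So $H(s)$ implies
$$p_k(v_n-v_{n-1})=O(2^{(s-1)n})\quad\text{for every }k. \tag{7}$$
If $s>1$, summing these increments gives $H(s-1)$. Starting from $H(3m+\frac12)$, we reach $H(\frac12)$ in $3m$ steps. Now (7) with $s=\frac12$ is the assertion. $\square$

**Lemma 3.** *Suppose that $0\le t_j\le j$ and $t_j\to\infty$. Then a subsequence of $(\mu_n)$ converges in $\mathcal M$ to a probability density $\chi\in\mathcal K(G)$.*

*Proof.* Write $a_j=a_j(t_j)$ and $T_n=t_1+\dots+t_n$, with $T_0=0$. Split off the first term of the exponential series:
$$a_j=e^{-t_j}\delta+\phi_j*b_j,\qquad b_j=e^{-t_j}\sum_{l\ge1}\frac{t_j^l}{l!}\,\phi_j^{*(l-1)}.$$
Substitute this for $a_1$ in $\mu_n$, then for $a_2$ in the resulting term $e^{-t_1}a_2*\cdots*a_n$, and so on. We obtain
$$\mu_n=e^{-T_n}\delta+f_n,\qquad f_n=\sum_{j=1}^n e^{-T_{j-1}}\,\phi_j*\nu_{j,n},$$
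where $\nu_{j,n}=b_j*a_{j+1}*\cdots*a_n$ is a positive measure (and $\nu_{n,n}=b_n$).

The series for $b_j$ gives $\|b_j\|_\lambda\le\exp(t_j2^{-j}e^\lambda)$, the same bound as for $a_j$ in (5). Since $\sum_j t_j2^{-j}\le\sum_j j2^{-j}=2$, it follows that
$$\|\nu_{j,n}\|_\lambda\le K_\lambda,\qquad\|f_n\|_\lambda\le\|\mu_n\|_\lambda\le K_\lambda,\qquad\text{where }K_\lambda=\exp(2e^\lambda). \tag{8}$$

For $\nu\in\mathcal M$, the measure $\phi_j*\nu$ has the smooth density
$$(\phi_j*\nu)(g)=\int_G\phi_j(gh^{-1})\,|\det\operatorname{Ad}h|\,d\nu(h).$$
A right-invariant differential operator $R$ passes under the integral and replaces $\phi_j$ by $R\phi_j$. The integrand vanishes unless $|g|\le1+|h|$, and $|\det\operatorname{Ad}h|\le e^{cd|h|}$ by (1). Therefore
$$e^{\lambda|g|}\,|R(\phi_j*\nu)(g)|\le e^\lambda\,\|\nu\|_{\lambda+cd}\,\sup_G|R\phi_j|.$$
If $R$ has order $r$, then (3) and (8) give, for all $n$ and $g$,
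$$e^{\lambda|g|}\,|Rf_n(g)|\le e^\lambda K_{\lambda+cd}\,C_R\sum_{j\ge1}e^{-T_{j-1}}2^{j(d+r)}.$$
This series converges, because the ratio of consecutive terms is $2^{d+r}e^{-t_j}\to0$. By (B), the sequence $(f_n)$ is bounded in $\mathcal K(G)$.

By Arzelà–Ascoli, a subsequence of $(f_n)$ converges locally uniformly, with all derivatives, to a smooth function $\chi\ge0$. The pointwise bounds pass to the limit, so $\chi\in\mathcal K(G)$. Fatou's lemma and (8) give $\|\chi\|_\lambda\le K_\lambda$ for all $\lambda$. Hence, for every $\rho>0$,
$$\|\mu_n-\chi\|_\lambda\le e^{-T_n}+\int_{|g|\le\rho}e^{\lambda|g|}|f_n-\chi|\,dg+2e^{-\rho}K_{\lambda+1}.$$
Let $n\to\infty$ along the subsequence, and then let $\rho\to\infty$. This proves convergence in $\mathcal M$. Each $\mu_n$ has mass $1$, so $\int\chi\,dg=1$. $\square$

## 4. Proof of the Theorem

In Lemma 2 we may take $C(0,0)=0$, since $v_n=v$ when all the $t_j$ vanish. Define
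$$t_n=\max\{m\in\{0,1,\dots,n\}:\ C(m,m)\le n\}.$$
This sequence is nondecreasing, tends to infinity, and satisfies $t_n\le n$. In particular $t_1,\dots,t_n\in[0,t_n]$, so Lemma 2 with $k=m=t_n$ gives
$$p_{t_n}(v_n-v_{n-1})\le n2^{-n/2}\qquad(v\in B,\ n\ge1).$$

Given $k$, choose $N$ with $t_N\ge k$. Then $p_k(v_n-v_{n-1})\le n2^{-n/2}$ for all $n\ge N$ and $v\in B$. Thus $(v_n)$ is a Cauchy sequence in $V$, and its limit $v'$ satisfies
$$p_k(v')\le p_k(v_N)+\sum_{n>N}n2^{-n/2}.$$
The map $v\mapsto v_N$ is a continuous linear operator by (2), so the right-hand side is bounded on $B$. Hence $B'=\{v':v\in B\}$ is bounded in $V$.

Let $\chi$ be given by Lemma 3 for this sequence $(t_n)$. It does not depend on $v\in B$. By (6), (2) and (8),
$$p_k(v-\Pi(\chi)v')=p_k(\mu_nv_n-\Pi(\chi)v')\le K_{\lambda_k}\,p_k(v_n-v')+\|\mu_n-\chi\|_{\lambda_k}\,p_k(v').$$
For every $k$, the right-hand side tends to $0$ along the subsequence of Lemma 3. So $v=\Pi(\chi)v'$ for every $v\in B$, and $B=\Pi(\chi)(B')$. $\blacksquare$
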